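\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\setlist[enumerate]{itemsep=0ex,label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\d{{\mathrm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\allowdisplaybreaks

\begin{document}

\title{On the bootstrap for nearest neighbor estimators\\ of mutual information and entropy}
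\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{HN} observed that Efron's bootstrap breaks down for $k$-nearest neighbor estimation of mutual information, and advised against using it. We determine when it works for the Kraskov--St\"ogbauer--Grassberger estimator, for dependent variables with a regular density in any dimension. With $n$ observations, the bootstrap variance and the recentered bootstrap distribution are consistent if and only if $(k-1)!/\log^2n\to\infty$. The naive bootstrap distribution, without recentering, is consistent if and only if $k/\sqrt n\to\infty$. Companion results cover the nearest neighbor estimators of entropy and of conditional mutual information.
\end{abstract}

\section{Introduction}

Nearest neighbor (NN) statistics are a standard way of estimating information from continuous data. The entropy estimator of \cite{KL}, the mutual information estimator of \cite{KSG}, known as KSG, and its conditional version due to \cite{FP} need no model for the density. Their only tuning parameter is the number of neighbors, $k$. They are in routine use in neuroscience and systems biology \citep{HN} and in causal discovery \citep{Runge}.

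Attaching error bars to these estimators is harder. Resampling with replacement duplicates observations, and an NN estimator reads duplicates as fine-scale structure. In an experiment with $k=1$ and the rectangle variant of KSG, \cite{HN} found a bootstrap mean about four times too large and a bootstrap standard deviation about twice too large. They concluded that the bootstrap of \cite{Efron} should not be applied to KSG. To our knowledge, no published theorem says whether this failure is intrinsic, or for which $k$ it occurs.

The existing theory concerns the original sample. For KSG with fixed $k$, \cite{GOV} and \cite{ZL} bound the bias and show that the variance is $O(n^{-1}\log^2n)$, and \cite{GW} find the limiting bias for nearly deterministic Gaussian channels. For entropy, \cite{DF} prove a central limit theorem, and \cite{BSY} prove asymptotic linearity when $k$ diverges. Proposed resampling methods avoid duplicates, by subsampling \citep{HN} or, for stabilizing statistics, by smoothing \citep{RKP}. Bootstrap inconsistency has been proved for other statistics with a fixed number of neighbors \citep{AI,LHfail}. For leave-one-out kernel estimators of the average density, \cite{CJ} traced it to a bias created by duplicates.

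We start from the idea of \cite{LH}, who build on \cite{LDH}. They show that matching estimators can be bootstrapped when the number of matches diverges. The reason is that the normalized measure of a point's catchment area converges to a density ratio, so that the estimator can be linearized on the product of the data space and the resampling space. We carry this idea over to information estimators, where the ratio equals one. These estimators are nonlinear in the neighbor counts and have no conditionally centered residuals, so the remainders call for a different variance bound. The linearization also contains two terms that have no counterpart for matching: a fluctuation produced by observations drawn more than $k$ times, and a shift of size $1/k$. Each yields a necessary and sufficient condition on $k$. The first condition is already met when $k$ grows like $\log\log n$.

\section{Setup and methods}

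\subsection{Nearest neighbor information estimators}

Let $Z_1,\ldots,Z_n$ be independent copies of $Z\in\bR^d$, which has law $\mu$ and density $f$. Write $|\cdot|$ for the maximum norm, $\psi$ for the digamma function, and $[d]=\{1,\ldots,d\}$. For a nonempty $A\subset[d]$, let $z_A$ be the corresponding subvector of $z$, $d_A$ its dimension, and $f_A$ the density of $Z_A$. Let $\rho_i$ be the $k$-th smallest of the distances $|Z_j-Z_i|$, $j\ne i$, and put
\[
N_{A,i}:=\#\{j\ne i:|Z_{j,A}-Z_{i,A}|<\rho_i\}.
\]
The three estimators have the form $\hat\theta_k=n^{-1}\sum_{i=1}^n\xi_i$, and each targets a functional $\theta=\E[\iota(Z)]$. We label sets of coordinates by the variables they carry.
\begin{description}
\item[KSG.] For $Z=(X,Y)$ and $\iota=\log\{f/(f_Xf_Y)\}$, $\theta$ is the mutual information, and
\[
\xi_i:=\psi(k)+\psi(n)-\psi(N_{X,i}+1)-\psi(N_{Y,i}+1).
\]
\item[FP.] For $Z=(X,Y,S)$ and $\iota=\log\{ff_S/(f_{XS}f_{YS})\}$, $\theta$ is the conditional mutual information, and
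\[
\xi_i:=\psi(k)-\psi(N_{XS,i}+1)-\psi(N_{YS,i}+1)+\psi(N_{S,i}+1).
\]
\item[KL.] For $\iota=\log f$, $\theta$ is the negative entropy, and $\xi_i:=\psi(k)-\psi(n)-d\log(2\rho_i)$.
\end{description}

\subsection{The naive bootstrap}

Draw $Z_1^*,\ldots,Z_n^*$ with replacement from the data. Let $\hat\theta_k^*$ be the same estimator computed from this sample, with distances counted according to their multiplicity. The $k$-th neighbor distance of a point is now zero if the point was drawn more than $k$ times. Its score then equals
\[
t_n:=\psi(k)+\psi(n)-2\psi(1)\ \text{ for KSG},\qquad t_n:=\psi(k)-\psi(1)\ \text{ for FP}.
\]
For KL the score would be infinite, and we set it to $t_n:=0$. If $k\ge\log n$, this convention is invoked with probability tending to zero.

\section{Bootstrap theory}

\subsection{Setup}

Let $W_i$ be the number of times $Z_i$ is drawn. Then $(W_1,\ldots,W_n)\sim{\rm Mult}(n;1/n,\ldots,1/n)$, independently of the data. The symbols $\P,\E,\Var$ refer to the joint law of the data and the resampling, called the bootstrap space by \cite{LH}. The symbols $\P_W,\E_W,\Var_W$ are conditional on the data. Define
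\[
H_n:=\sum_{i=1}^nW_i\ind(W_i>k),\qquad \pi_n:=\P\{{\rm Bin}(n-1,1/n)\ge k\}\le1/k!.
\]
Thus $H_n$ counts the bootstrap points whose neighbor distance is zero, and $\E H_n=n\pi_n$.

We consider consistency of the variance, of the recentered distribution, and of the naive distribution. These mean that, in probability,
\begin{gather}
\Var_W(\hat\theta_k^*)/\Var(\hat\theta_k)\to1,\tag{V}\\
\sup_{x\in\bR}\big|\P_W(\hat\theta_k^*-\E_W\hat\theta_k^*\le x)-\P(\hat\theta_k-\E\hat\theta_k\le x)\big|\to0,\tag{C}\\
\sup_{x\in\bR}\big|\P_W(\hat\theta_k^*-\hat\theta_k\le x)-\P(\hat\theta_k-\E\hat\theta_k\le x)\big|\to0.\tag{N}
\end{gather}

\subsection{Theory}

Write $p_z(s):=\mu\{z':|z'-z|\le s\}$. The following two assumptions are in force throughout.

\begin{assumption}\label{as:f}
One of the following holds.
\begin{enumerate}
\item[(B)] $f$ is positive and Lipschitz on a product $\cZ$ of compact intervals, and vanishes elsewhere.
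\item[(U)] $\cZ=\bR^d$, and there are constants $C_0,c_0>0$ and $\gamma\ge0$ with the following properties. Each $f_A$, including $f$, is positive and continuously differentiable, with $|\nabla\log f_A(x)|\le C_0(1+|x|)^\gamma$. Moreover, $p_z'(s)\ge c_0\min\{p_z(s),1-p_z(s)\}$ for all $z$ and all $s>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:k}
$\sigma^2:=\Var[\iota(Z)]>0$, and $k=k_n$ satisfies $1\le k\le n^{1-\epsilon}$ for some fixed $\epsilon>0$.
\end{assumption}

The last condition in (U) is Cheeger's isoperimetric inequality, required only for cubes. It holds for every log-concave law \citep{Bobkov}, and it survives multiplication of the density by a function bounded away from zero and infinity. In particular, (U) covers all nondegenerate Gaussian laws. For KSG, $\sigma^2>0$ says that $X$ and $Y$ are dependent. We do not treat the degenerate case $\sigma^2=0$.

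We begin by linearizing the estimator in both spaces.

\begin{theorem}[Linear representations]\label{thm:lin}
Define $\Delta_n$ and $\Delta_n^*$ by
\begin{align}
\sqrt n(\hat\theta_k-\E\hat\theta_k)&=\frac1{\sqrt n}\sum_{i=1}^n\{\iota(Z_i)-\theta\}+\Delta_n,\label{eq:lin}\\
\sqrt n(\hat\theta_k^*-\E\hat\theta_k^*)&=\frac1{\sqrt n}\sum_{i=1}^nW_i\{\iota(Z_i)-\theta\}+\frac{t_n}{\sqrt n}(H_n-\E H_n)+\Delta_n^*.\label{eq:linstar}
\end{align}
Then $\E[\Delta_n^2]+\E[\Delta_n^{*2}]$ is bounded, and it tends to zero if $k\to\infty$.
\end{theorem}

Our interest is in \eqref{eq:linstar}. The expansion \eqref{eq:lin} comes from the same proof and identifies the law that the bootstrap has to imitate; for entropy, it is a version of the result of \cite{BSY}. The next theorem compares the two centerings.

\begin{theorem}[The bootstrap mean]\label{thm:mean}
If $k\to\infty$, then
\[
\E_W\hat\theta_k^*-\hat\theta_k=\{1+o(1)\}\Big(\frac1k+t_n\pi_n\Big)+o_\P(n^{-1/2}).
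\]
If $k$ is bounded, then $\E_W\hat\theta_k^*-\hat\theta_k=t_n\pi_n+O_\P(1)$.
\end{theorem}

The shift is upward, as in the experiment of \cite{HN}, and its leading term depends neither on $f$ nor on $d$. The term $1/k$ is the NN analogue of the bias in \cite{CJ}. We can now state the main result.

\begin{theorem}[Thresholds for bootstrap consistency]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For KSG, each of {\rm(V)} and {\rm(C)} holds if and only if $(k-1)!/\log^2n\to\infty$.
\item For KSG, {\rm(N)} holds if and only if $k/\sqrt n\to\infty$.
\item For FP and KL, suppose that $k\to\infty$. Then {\rm(V)} and {\rm(C)} hold, and {\rm(N)} holds if and only if $k/\sqrt n\to\infty$.
\end{enumerate}
\end{theorem}

The threshold in (i) lies at $k\sim2\log\log n/\log\log\log n$. So divergence of $k$ alone is not enough for KSG, but little more is needed. The proofs of sufficiency use $t_n$ only through $0\le t_n=O(\log n)$ and $t_n^2/(k-1)!\to0$. Hence, if the scores of points with zero neighbor distance are reset to zero, (V) and (C) hold for KSG whenever $k\to\infty$.

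Theorem \ref{thm:main} concerns fluctuations around $\E\hat\theta_k$. For two scalar variables the smoothing bias can be neglected, which gives a statement about the mutual information itself.

\begin{corollary}[Confidence intervals, the case $d=2$]\label{cor}
Consider KSG with $d=2$ under {\rm(U)}. Suppose that $\log f$, $\log f_X$ and $\log f_Y$ have continuous second derivatives of at most polynomial growth, and that $n^\epsilon\le k\le n^{1/2-\epsilon}$. Let $c_u^*$ be the conditional $u$-quantile of $\hat\theta_k^*-\E_W\hat\theta_k^*$. Then, for $\alpha\in(0,1)$,
\[
\P\big(\hat\theta_k-c^*_{1-\alpha/2}\le\theta\le\hat\theta_k-c^*_{\alpha/2}\big)\to1-\alpha,
\]
whereas the coverage of Efron's percentile interval tends to zero.
\end{corollary}

\section{Neighbor counts and catchment areas in the bootstrap space}\label{sec:counts}

From now on $\zeta_1,\ldots,\zeta_n$ is either the original or the bootstrap sample, and $\rho_i,N_{A,i},\xi_i$ are computed from it. Every statement applies to both samples unless we say otherwise. We drop the index $i$ when $i=1$. The symbols $\P_z$, $\E_z$ and the $L^\nu$ norm $\|\cdot\|_{\nu,z}$ are conditional on $\zeta_1=z$ only. The sample size is large. The positive constants $c,C$ may change from line to line and depend only on $f$, $d$, $\epsilon$ and the moment order $\nu$. We write $x\asymp y$ for $cy\le x\le Cy$.

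Put $q_{A,z}(s):=\mu\{z':|z_A'-z_A|\le s\}$ and $a_A:=d_A/d$. When $\zeta_1=z$ and $\rho>0$, put $M_A:=\psi(N_A+1)-\psi(n)-\log q_{A,z}(\rho)$. For KSG and FP there are a family $\cA$ of proper subsets of $[d]$ and signs $c_A$ such that
\begin{equation}\label{eq:common}
\xi=\psi(k)-\psi(n)-\sum_{A\in\cA}c_A\{\log q_{A,z}(\rho)+M_A\},\quad \iota=\log f-\sum_{A\in\cA}c_A\log f_A,\quad \sum_{A\in\cA}c_Aa_A=1.
\end{equation}
KL also has this form, with a single formal index $A=\circ$ and $c_\circ=a_\circ=1$, $d_\circ=d$, $f_\circ=1$, $q_{\circ,z}(s)=(2s)^d$, $M_\circ=0$.

Define the population radius $r(z)$ by $p_z(r(z))=k/n$. For $A\subset[d]$, let $m_A(z):=nq_{A,z}(r(z))\ge k$. Under (B), let $\ell(z)$ be a constant in $(0,1]$ smaller than half the shortest side of $\cZ$. Under (U), let $\ell(z):=(1+|z|)^{-\gamma}$. The bulk and the tail are
\[
\cB_n:=\{z\in\cZ:|z|\le\log^2n,\ f(z)\ge kn^{\epsilon/4-1}\},\qquad \cT_n:=\{z\in\cZ:|z|\le\log^2n\}\setminus\cB_n.
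\]
Then $n\mu(\cT_n)\le kn^{\epsilon/4}\log^Cn$, and $\cB_n=\cZ$ under (B). Finally, define the function $\Phi=\Phi_{A,z}$ by $\Phi(\log p_z(s))=\log q_{A,z}(s)$ for $0<p_z(s)<1$. Its derivatives below are evaluated at $\log p_z(s)$, and bounds on them hold almost everywhere.

\begin{lemma}[Masses of cubes]\label{lem:geo}
Let $z\in\cZ$ and $A\in\cA$.
\begin{enumerate}
\item $\P(|Z|>x)\le Ce^{-cx}$ and $|\log f(z)|+|\iota(z)|\le C(1+|z|)^C$. In particular, $\mu(\cB_n^c)\le n^{-c}$.
\item For $s\le\ell(z)$, we have $p_z(s)\asymp f(z)s^d$, $q_{A,z}(s)\asymp f_A(z_A)s^{d_A}$ and $\Phi'\asymp1$. On $\cB_n$, we have $r\asymp\{k/(nf)\}^{1/d}$ and $r/\ell\le n^{-c}$, and also $k/m_A\le Cr/\ell$ if $A\ne\circ$.
\item If $s\le\ell(z)$ and the cube of radius $s$ around $z$ lies in $\cZ$, then $|\Phi'-a_A|+|\Phi''|\le Cs/\ell(z)$, and $\Phi'$ has no jumps in this range. Under (B), let $\delta_1(z),\ldots,\delta_{2d}(z)$ be the distances from $z$ to the faces of $\cZ$. In the whole range $s\le\ell$, the function $\Phi'$ can jump only where $s=\delta_l(z)$ for some $l$, and it is $C$-Lipschitz between these points.
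\item If $z\in\cT_n$ and $p_z(s)\le1/2$, then $0\le\Phi'\le\log^Cn$.
\end{enumerate}
\end{lemma}

Given $\zeta_1=z$, the other points consist of $w_0$ copies of $z$ and $w_j$ copies of $Z_j'$ for $1\le j<n$. Here the $Z_j'$ are independent with law $\mu$ and independent of the weights. In the original sample, $w_0=0$ and $w_j=1$. In the bootstrap sample, $(w_0,\ldots,w_{n-1})\sim{\rm Mult}(n-1;1/n,\ldots,1/n)$. By the probability integral transform, for every nonempty $A\subset[d]$,
\[
\bar N_A(s):=\#\{j\ne1:|\zeta_{j,A}-z_A|\le s\}=\cN_A(nq_{A,z}(s)),\qquad \cN_A(u):=w_0+\sum_{j=1}^{n-1}w_j\ind(U_{A,j}\le u),
\]
where $U_{A,1},\ldots,U_{A,n-1}$ are independent and uniform on $[0,n]$. The law of $\cN_A$ depends neither on $A$ nor on $z$. Write $\cN:=\cN_{[d]}$ and
\[
G:=np_z(\rho)=\inf\{u:\cN(u)\ge k\},\qquad \Lambda:=\log(G/k)\ind(G>0),\qquad T_A(u):=\frac{|\cN_A(u)+1-u|}{\sqrt{\cN_A(u)+1}}.
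\]
Let $w^\dagger$ be the number of indices $j\ne1$ with $|\zeta_j-z|=\rho$, and let $\cF:=\{k/2\le G\le2k\}$.

\begin{lemma}[The neighbor counting process]\label{lem:count}
The following hold for every $\nu\ge2$, with all arguments restricted to $[0,n]$.
\begin{enumerate}
\item $\|w_0\|_\nu\le C$ and $\|\sup_{u\le t\le v}|\cN(t)-\cN(u)-(t-u)|\|_\nu\le C(1+\sqrt{v-u})$.
\item $\|G-k\|_\nu\le C\sqrt k$, $\P(\cF^c)\le Ck^{-\nu}$, $\P(0<G\le tk)\le2t$ for $t>0$, and $\|\Lambda\|_\nu\le C/\sqrt k$.
\item $\|\sup_{u/2\le t\le u}T_A(t)\|_\nu\le C$ for all $u>0$.
\item $|\E G-k|\le1$ and $\E w^\dagger\le3$. If $k\to\infty$, then $k\E\Lambda\to-1/2$ in the original sample and $k\E\Lambda\to-3/2$ in the bootstrap sample.
\end{enumerate}
\end{lemma}

We expand the score around
\[
\iota_n(z):=\Big\{\psi(k)-\psi(n)-\sum_{A\in\cA}c_A\log q_{A,z}(r(z))\Big\}\ind(z\in\cB_n\cup\cT_n).
\]
For $\zeta_1=z\in\cB_n$, let $\cE:=\{0<\rho\le\ell(z)/2\}$ and $V_A:=q_{A,z}(\rho)/q_{A,z}(r(z))$, and put
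\[
L_A:=\frac{\bar N_A(r(z))}{m_A(z)}-1,\quad L:=L_{[d]},\quad R_A:=\ind_\cE\log V_A+a_AL,\quad R_A':=\ind_\cE M_A-L_A,
\]
with $L_\circ=R'_\circ=0$. Lemmas \ref{lem:geo}(ii) and \ref{lem:count}(ii) give $\cF\subset\cE$ and $\P_z(\rho>\ell(z)/2)\le Cn^{-\nu}$ for every $\nu$. When $\rho\le\ell(z)/2$, \eqref{eq:common} gives
\begin{align}
\xi-\iota_n(z)-\{t_n-\iota_n(z)\}\ind(\rho=0)&=-\ind_\cE\sum_{A\in\cA}c_A(\log V_A+M_A)\label{eq:dec1}\\
&=L-\sum_{A\in\cA}c_A(L_A+R_A+R_A').\label{eq:dec2}
\end{align}

\begin{lemma}[Expansion at one point]\label{lem:point}
\leavevmode
\begin{enumerate}
\item There is $\nu_0>2$ such that
\[
e_n(z):=\sum_{A\in\cA}\sqrt k\,\|R_A\|_{\nu_0,z}+\sum_{A\in\cA,\,A\neq\circ}\sqrt{m_A(z)}\,\|R_A'\|_{\nu_0,z}
\]
is at most $C$ on $\cB_n$. If $k\to\infty$, then $e_n(z)\to0$ at every interior point $z$ of $\cZ$.
\item $\|\xi\|_4\le\log^Cn$. For $z\in\cT_n$, $|\iota_n(z)|\le\log^Cn$ and $\|\xi-\iota_n(z)\|_{4,z}\le k^{-1/2}\log^Cn$.
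\end{enumerate}
\end{lemma}

\begin{lemma}[Mean at one point]\label{lem:mean}
Let $\bar r_n:=\int_{\cB_n}(r/\ell)\,\d\mu$, which tends to zero. For $A\in\cA$ and every $\nu\ge2$,
\[
\int_{\cB_n}\big|\E_z[\ind_\cE(\log V_A+M_A)]-a_A\E\Lambda\big|\,\mu(\d z)\le C\Big(\frac{\bar r_n}k+k^{-\nu}\Big).
\]
\end{lemma}

The terms $L$ and $L_A$ in \eqref{eq:dec2} are too large to be discarded on the basis of their size. Their Hoeffding projections are governed by
\[
K_{A,n}(x):=\int_{\cB_n}\frac{\ind\{|x-z_A|\le r(z)\}}{q_{A,z}(r(z))}\,\mu(\d z).
\]
For $A=[d]$, this is $n/k$ times the measure of the population catchment area of $x$. The next result is the counterpart of the density ratio theorems of \cite{LDH} and \cite{LH}. It says that every observation has asymptotically the same effect on the scores of the others.

\begin{theorem}[Catchment areas]\label{thm:catch}
For every nonempty $A\subset[d]$, $\E[\{K_{A,n}(Z_A)-1\}^2]\to0$. The variance of $\sum_i\ind(\zeta_i\in\cB_n)L_{A,i}$ is $O(n)$, and it is $o(n)$ if $k\to\infty$.
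\end{theorem}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:lin}}

We use the following inequality, which holds with the same constant in both spaces.

\begin{lemma}[Variance of local sums]\label{lem:local}
Fix a nonempty $A\subset[d]$ and $s>0$. Let $Q_i$ be a fixed measurable function of $\zeta_i$ and the multiset $\{\zeta_j:j\ne i,\ |\zeta_{j,A}-\zeta_{i,A}|\le s\}$. Suppose that it vanishes when $\zeta_i$ lies outside some bounded set. Then
\[
\Var\Big(\sum_{i=1}^nQ_i\Big)\le4\cdot3^d\,n\,\E\big[Q_1^2\{1+\bar N_A(s)\}\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
For the original sample put $W_i=1$, so that $H_n=0$. Call a random variable \emph{negligible} if its variance is $O(n)$, and $o(n)$ when $k\to\infty$. We must show that $\sum_i\{\xi_i-\iota(\zeta_i)\}-t_nH_n$ is negligible.

Consider the event that $|\zeta_i|>\log^2n$ for some $i$, or that $\rho_i>\ell(\zeta_i)/2$ for some $\zeta_i\in\cB_n$. Its probability is $O(n^{-\nu})$ for every $\nu$. Outside this event, \eqref{eq:dec2} gives
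\begin{align}
\sum_i\{\xi_i-\iota(\zeta_i)\}-t_nH_n={}&\sum_jW_j(\iota_n-\iota)(Z_j)-\sum_jW_j\ind(W_j>k)\chi_n(Z_j)+\sum_{i:\zeta_i\in\cT_n}\{\xi_i-\iota_n(\zeta_i)\}\notag\\
&+\sum_{i:\zeta_i\in\cB_n}\Big\{L_i-\sum_{A\in\cA}c_A(L_{A,i}+R_{A,i}+R'_{A,i})\Big\},\label{eq:sum}
\end{align}
where $\chi_n:=\iota_n\ind_{\cB_n}+t_n\ind_{\cB_n^c}$. By Lemmas \ref{lem:count} and \ref{lem:point}, both sides have a moment of some order above two that grows at most polynomially in $n$. By H\"older's inequality their difference tends to zero in $L^2$. The sums of $L_i$ and $L_{A,i}$ are negligible by Theorem \ref{thm:catch}. We treat the other terms in three parts.

{\bf Part I: the first two sums.} We have $\psi(k)-\psi(n)=\log p_z(r(z))+O(1/k)$ and $\sum_Ac_Ad_A=d$. By Lemma \ref{lem:geo}(ii), $|\iota_n-\iota|\le C$ on $\cB_n$. If $k\to\infty$, continuity of the densities gives $\iota_n\to\iota$ at interior points of $\cZ$. The set $\cB_n^c$ contributes $o(1)$ to $\E[(\iota_n-\iota)^2(Z)]$ and to $\E[\chi_n^2(Z)]$, by Lemmas \ref{lem:geo}(i) and \ref{lem:point}(ii). Both expectations are therefore bounded, and the first tends to zero if $k\to\infty$. Since $\E[W_1^2\ind(W_1>k)]\le C/(k-1)!$, Lemma \ref{lem:mult}(i) shows that both sums are negligible.

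{\bf Part II: the tail.} Let $\beta:=n\mu(\cT_n)$ and $D:=\#\{i:\zeta_i\in\cT_n\}$. Given $\zeta_1=z\in\cT_n$, the variable $D-1$ has the law of $\cN(\beta)$, so $\|D\|_{2,z}\le C(1+\beta)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:point}(ii), the second moment of the third sum in \eqref{eq:sum} is at most
\[
n\E\big[D\{\xi-\iota_n(\zeta_1)\}^2\ind(\zeta_1\in\cT_n)\big]\le\frac{\beta(1+\beta)}k\log^Cn\le kn^{\epsilon/2}\log^Cn=o(n).
\]

{\bf Part III: the remainders.} For each integer $j$ let $\cL_j:=\{z\in\cB_n:2^j\le f(z)<2^{j+1}\}$, and let $s_j:=\sup_{\cL_j}r$ if this set is nonempty. On $\cL_j$ we have $r\le s_j\le Cr\le\ell$. For $\zeta_i\in\cL_j$, let $\kappa_i$ be the smallest integer $t\ge0$ with $\min\{\rho_i,\ell(\zeta_i)/2\}\le2^ts_j$. Fix $j$, $t$ and $A\ne\circ$, and put
\[
s:=2^ts_j,\qquad Q_i:=\ind(\zeta_i\in\cL_j,\ \kappa_i=t)R'_{A,i}.
\]
Then $Q_i$ has the form required in Lemma \ref{lem:local}. Indeed, the points listed there determine $L_{A,i}$ and whether $\rho_i\le s$. If $\rho_i\le s$, they determine $\rho_i$ and $N_{A,i}$. If $\rho_i>s$, then $\kappa_i=t$ is possible only if $\ell(\zeta_i)/2\le s$. In that case $\cE$ fails and $\kappa_i$ is a function of $\zeta_i$.

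Let $z\in\cL_j$. The event $\{\kappa=t\}$ is empty unless $s\le\ell(z)$. When $s\le\ell(z)$, Lemmas \ref{lem:geo}(ii) and \ref{lem:count}(i) give $\|1+\bar N_A(s)\|_{\nu,z}\le C2^{td}m_A(z)$. For $t\ge1$ the event forces $\rho>s/2$, and hence $G\ge c2^{td}k$. Thus $\P_z(\kappa=t)\le C2^{-t\nu}$ for every $\nu$ and all $t\ge0$. H\"older's inequality and Lemma \ref{lem:local} now yield
\[
\Var\Big(\sum_iQ_i\Big)\le C4^{-t}n\int_{\cL_j}e_n^2\,\d\mu.
\]
Summing the standard deviations over $t$ and $j$, we get
\begin{equation}\label{eq:levels}
\Var\Big(\sum_{i:\zeta_i\in\cB_n}R'_{A,i}\Big)^{1/2}\le C\sqrt n\sum_j\Big(\int_{\cL_j}e_n^2\,\d\mu\Big)^{1/2}.
\end{equation}
The variable $R_{A,i}$ involves only $\rho_i$ and $L_i$. The same argument, with $[d]$ in place of $A$ in Lemma \ref{lem:local} and $k$ in place of $m_A$, gives \eqref{eq:levels} for $R_{A,i}$ and every $A\in\cA$. Since $\E[\log^2f(Z)]<\infty$, the Cauchy--Schwarz inequality gives $\sum_j\mu\{2^j\le f<2^{j+1}\}^{1/2}<\infty$. By Lemma \ref{lem:point}(i) and dominated convergence, the series in \eqref{eq:levels} is bounded, and it tends to zero if $k\to\infty$.
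\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

\begin{proof}
By Lemma \ref{lem:point}(ii),
\[
\E\big[|\xi-\iota_n(\zeta_1)|\ind(\zeta_1\in\cT_n)\big]\le\sqrt k\,n^{\epsilon/4-1}\log^Cn=o(n^{-1/2}).
\]
The exceptional event in the preceding proof also contributes $o(n^{-1/2})$ to $\E\xi$. Hence \eqref{eq:dec1} and Lemma \ref{lem:mean} give, for either sample and every $\nu\ge2$,
\begin{equation}\label{eq:meanxi}
\E\xi=\E\iota_n(Z)+\P(G=0)\int_{\cB_n}(t_n-\iota_n)\,\d\mu-\mu(\cB_n)\E\Lambda+O\Big(\frac{\bar r_n}k+k^{-\nu}\Big)+o(n^{-1/2}).
\end{equation}
The first term is the same for both samples, and the integral is $t_n+O(1)$. The probability $\P(G=0)$ is zero in the original sample and $\pi_n\le1/k!$ in the bootstrap sample. If $k\to\infty$, Lemma \ref{lem:count}(iv) therefore gives
\[
\E\hat\theta_k^*-\E\hat\theta_k=t_n\pi_n+\frac{1+o(1)}k+o(n^{-1/2}).
\]
If $k$ is bounded, the difference is $t_n\pi_n+O(1)$. Finally, applying $\E_W$ to \eqref{eq:linstar} and subtracting \eqref{eq:lin} gives
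\[
\E_W\hat\theta_k^*-\hat\theta_k=\E\hat\theta_k^*-\E\hat\theta_k+n^{-1/2}(\E_W\Delta_n^*-\Delta_n).
\]
Theorem \ref{thm:lin} and $t_n\ge0$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By \eqref{eq:lin}, $n\Var(\hat\theta_k)$ is bounded. If $k\to\infty$, it converges to $\sigma^2$, and $\sqrt n(\hat\theta_k-\E\hat\theta_k)$ converges in law to $N(0,\sigma^2)$. By \eqref{eq:linstar},
\begin{equation}\label{eq:S}
\sqrt n(\hat\theta_k^*-\E_W\hat\theta_k^*)=S_n+\tilde\Delta_n,\qquad S_n:=\frac1{\sqrt n}\sum_i(W_i-1)\iota(Z_i)+\frac{t_n}{\sqrt n}(H_n-\E H_n),
\end{equation}
where $\E_W[\tilde\Delta_n^2]$ is $O_\P(1)$, and $o_\P(1)$ if $k\to\infty$. By symmetry, $\Cov(W_i,H_n)=n^{-1}\Cov(\sum_jW_j,H_n)=0$. Hence
\[
\Var_W(S_n)=\hat\sigma_n^2+\tau_n^2,\qquad\tau_n^2:=t_n^2\Var(H_n)/n,
\]
where $\hat\sigma_n^2$ is the empirical variance of the $\iota(Z_i)$, which converges almost surely to $\sigma^2$. By Lemma \ref{lem:mult}(ii), $\tau_n^2\le Ct_n^2/(k-1)!$, with a matching lower bound when $k\le\log n$. Note that $t_n\asymp\log n$ for KSG, while $t_n\le1+\log k$ for FP and KL.

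{\bf Part I: sufficiency for (V) and (C).} The conditions in (i) and (iii) imply that $k\to\infty$ and $\tau_n\to0$. Then (V) follows from \eqref{eq:S}. The conditional law of $n^{-1/2}\sum_i(W_i-1)\iota(Z_i)$ converges almost surely to $N(0,\sigma^2)$ \citep[Theorem 2.1]{BF}. Slutsky's and P\'olya's theorems give (C).

{\bf Part II: necessity for (V) and (C).} Consider KSG, and suppose that $(k-1)!\le C\log^2n$ along a subsequence. Along it, $k\le\log n$ and $\tau_n\ge c$. Pass to a further subsequence with $\tau_n\to\tau\in(0,\infty]$. By Lemma \ref{lem:mult}(iii), $\E[\iota^4(Z)]<\infty$ and the strong law of large numbers, almost surely
\begin{equation}\label{eq:fourth}
\E_W[S_n^4]\le C(\hat\sigma_n^2+\tau_n^2)^2\quad\text{for all large }n.
\end{equation}

If $\tau<\infty$, the lower bound on $\tau_n$ forces $k\to\infty$. Then $n\Var_W(\hat\theta_k^*)\to\sigma^2+\tau^2$ in probability, and (V) fails. If (C) held, the conditional law of $S_n$ would converge to $N(0,\sigma^2)$ almost surely along a further subsequence. By \eqref{eq:fourth} its variance would converge to $\sigma^2$, which is false.

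If $\tau=\infty$, then $n\Var_W(\hat\theta_k^*)\to\infty$ in probability, and (V) fails. By \eqref{eq:fourth} and the Paley--Zygmund inequality, $\P_W(|S_n|\ge\tau_n/2)\ge c$ for large $n$. The law of $\sqrt n(\hat\theta_k-\E\hat\theta_k)$ is tight and $\E_W[\tilde\Delta_n^2]=O_\P(1)$, so (C) fails.

{\bf Part III: the property (N).} The variable $\sqrt n(\hat\theta_k^*-\hat\theta_k)$ is the sum of \eqref{eq:S} and $b_n:=\sqrt n(\E_W\hat\theta_k^*-\hat\theta_k)$. If $k\ge\log n$, Part I applies, and Theorem \ref{thm:mean} gives $b_n=\{1+o(1)\}\sqrt n/k+o_\P(1)$. Along any subsequence with $k\ge\log n$, (N) therefore holds if and only if $k/\sqrt n\to\infty$.

Now suppose that $k<\log n$ along a subsequence. We may assume that along it $k\to\infty$ or, for KSG only, that $k$ is constant. In both cases Theorem \ref{thm:mean} gives $b_n\ge c\sqrt n/\log n$ with probability tending to one. The conditional standard deviation of \eqref{eq:S} is $O_\P(\log n)$. The bootstrap law thus escapes to $+\infty$, and (N) fails.
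\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
We show that $\E\hat\theta_k-\theta=o(n^{-1/2})$, using \eqref{eq:meanxi} for the original sample. There $G/n\sim{\rm Beta}(k,n-k)$, so $\E\Lambda=\psi(k)-\psi(n)-\log(k/n)$. For $z\in\cB_n$, a second-order Taylor expansion of the densities over symmetric cubes gives
\[
\iota_n(z)-\E\Lambda=\log p_z(r(z))-\sum_{A\in\cA}c_A\log q_{A,z}(r(z))=\iota(z)+O\big(r(z)^2\log^Cn\big).
\]
Since $d=2$ and $\cB_n$ has volume at most $\log^Cn$, we have $\int_{\cB_n}r^2\,\d\mu\le(k/n)\log^Cn$ and $\bar r_n/k\le(nk)^{-1/2}\log^Cn$. Moreover, $\int_{\cB_n^c}(|\iota_n|+|\iota|)\,\d\mu\le kn^{\epsilon/4-1}\log^Cn$. These bounds are all $o(n^{-1/2})$, and so is $k^{-\nu}$ for large $\nu$.

The first claim now follows from (C) and the normal limit. By Theorem \ref{thm:mean}, $\sqrt n(\E_W\hat\theta_k^*-\theta)\to\infty$ in probability. Both endpoints of the percentile interval equal $\E_W\hat\theta_k^*+O_\P(n^{-1/2})$, which gives the second claim.
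\end{proof}

\appendix
\section{The remaining proofs}

\subsection{Proofs of results in Section \ref{sec:counts}}

When $z$ and $A$ are fixed, we write $p,q,r,\ell,m,a,V,M,N$ without arguments or subscripts. We also write $x=z_A$, $b=d_A$ and $g=f_A$.

\begin{proof}[Proof of Lemma \ref{lem:geo}]
(i) This is clear under (B). Under (U), we have $(1-p_0)'\le-c_0(1-p_0)$ as soon as $p_0(s)\ge1/2$, which gives the exponential tail. Integrating the gradient bounds gives the polynomial bounds.

(ii) and (iii). For $A=\circ$ we have $sq'(s)/q(s)=d$. Let now $A\subset[d]$; the choice $A=[d]$ covers $p$. On its support, and within distance $\ell$ of $x$, the function $\log g$ is $(C/\ell)$-Lipschitz. The derivative $q'(s)$ is the integral of $g$ over the boundary of the cube of radius $s$. Hence $q(s)\asymp g(x)s^b$ and $q'(s)\asymp g(x)s^{b-1}$ for $s\le\ell$. Under (B) this uses the fact that, in each coordinate, the cube crosses at most one face of $\cZ$. Since
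\[
\Phi'=\frac{sq'(s)/q(s)}{sp'(s)/p(s)},
\]
the first three claims of (ii) follow. On $\cB_n$ we have $np(\ell)\ge kn^{\epsilon/4}/\log^Cn$, which gives the claims about $r$. For $b<d$,
\[
k/m=p(r)/q(r)\le C(r/\ell)^{d-b}p(\ell)/q(\ell)\le Cr/\ell.
\]

If the cube lies in $\cZ$, then $q(s)/s^b$ and $q'(s)/s^{b-1}$ are the integrals of $u\mapsto g(x+su)$ over $[-1,1]^b$ and over its boundary. Their logarithms are $(C/\ell)$-Lipschitz in $s$. Thus $sq'(s)/q(s)$ is $(C/\ell)$-Lipschitz and tends to $b$ as $s\to0$. As $\d s/\d\log p\asymp s$, the first claim of (iii) follows.

Under (B), a face of the cube stops contributing to $q'(s)$ when $s$ passes the corresponding $\delta_l(z)$. Before that, it contributes the integral of a Lipschitz function over a $(b-1)$-dimensional box. The sides of this box have length $\asymp s$, and their endpoints move at speed at most one. Hence $|q''(s)|\le Cs^{b-2}$ between the points $\delta_l(z)$, which gives the second claim.

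(iv) Only (U) is relevant. By (i), $p(s)\le1/2$ implies $s\le C\log^2n$. For $s\le\ell$ use (ii). For $s>\ell$ we have $p'/p\ge c_0$, and the integral formula for $q(s)/s^b$ gives $q'/q\le b/s+\log^Cn\le\log^Cn$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
(i) The variable $w_0$ is zero or binomial with mean at most one. Next, take an i.i.d.\ sample from any law on the line. Let $B(t)$ count its points in $(u,t]$, and let $\bar m:=\E B(v)$. Apply the Dvoretzky--Kiefer--Wolfowitz inequality conditionally on $B(v)$, and Rosenthal's inequality to $B(v)$. This gives
\[
\Big\|\sup_{u\le t\le v}|B(t)-\E B(t)|\Big\|_\nu\le C\|B(v)^{1/2}\|_\nu+\|B(v)-\bar m\|_\nu\le C(1+\sqrt{\bar m}).
\]
For the original sample $\E B(t)=(1-1/n)(t-u)$, and the claim follows. For the bootstrap sample, apply the display once more, conditionally on the data. The conditional mean is $1-1/n$ times the original count, and the claim follows by the triangle inequality.

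(ii) We have $G\le u$ if and only if $\cN(u)\ge k$. Apply (i) and Markov's inequality at $u=k\pm y\sqrt k$. This gives $\P(|G-k|>y\sqrt k)\le Cy^{-\nu/2}$ for all $y\ge1$ and every $\nu$, and the first two claims follow. On $\{0<G\le u\}$ we have $\cN(u)-w_0\ge1$, and so $k\le\cN(u)\le(w_0+1)\{\cN(u)-w_0\}$. The last product has mean at most $2u$, which proves the third claim. It follows that all moments of $\Lambda$ are bounded. The fourth claim now follows from $|\Lambda|\le2(1+|\Lambda|)|G-k|/k$.

(iii) Let $D:=\sup_{t\le u}|\cN_A(t)+1-t|$, so that $\|D\|_\nu\le C(1+\sqrt u)$. For $u\le1$ use $T_A\le D$. Let $u>1$ and $u/2\le t\le u$. If $D\le u/4$, then $\cN_A(t)+1\ge u/4$ and $T_A(t)\le2D/\sqrt u$. Otherwise $T_A(t)\le D\le4D^2/u$.

(iv) In the original sample, $w^\dagger=1$ and $G/n\sim{\rm Beta}(k,n-k)$. So $\E G=k$ and
\[
\E\Lambda=\psi(k)-\log k+O(1/n)=-1/(2k)+O(k^{-2}+n^{-1}).
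\]
For the bootstrap sample we follow \cite{LH} and condition on the original rank of the bootstrap neighbor. Relabel the $Z_j'$ by increasing distance from $z$. The weights keep their law and remain independent of the points. Let $J:=\min\{j:w_0+\cdots+w_j\ge k\}$. Then $w^\dagger=w_J$. If $J=0$ then $G=0$, and given $J\ge1$ we have $G/n\sim{\rm Beta}(J,n-J)$.

Generate the weights by placing $n-1$ independent uniform points in $[0,n)$ and letting $w_j$ count those in $[j,j+1)$. If $G_0$ is the $k$-th smallest of these points, then $J=\lfloor G_0\rfloor$ and $G_0/n\sim{\rm Beta}(k,n-k)$. Hence $\E G=\E J\in[k-1,k]$. Conditioning on $G_0$ gives
\[
\E w_J\le1+\E\frac{k-1}{G_0}+\E\frac{n-1-k}{n-G_0}\le3.
\]
Finally, $\E\Lambda=\E[\{\psi(J)-\log k\}\ind(J\ge1)]+O(1/n)$, and for $u\ge1$,
\[
\psi(\lfloor u\rfloor)=\log u-\frac{u-\lfloor u\rfloor+1/2}u+O(u^{-2}).
\]
Let $k\to\infty$. By (ii), the event $\{G_0<k/2\}$ contributes $O(k^{-2})$, and $G_0/k\to1$ in probability. The density of $G_0$ is unimodal and its maximum tends to zero, so $G_0-\lfloor G_0\rfloor$ is asymptotically uniform on $[0,1]$. Therefore
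\[
\E\Lambda=\E\log(G_0/k)-\frac{1+o(1)}k=-\frac{3+o(1)}{2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
We first record two elementary bounds. Let $A\ne\circ$ and $\rho>0$. Put $u:=nq(\rho)$ and $v:=N+1$. Then $N=\cN_A(u-)$, and $T:=T_A(u-)=|v-u|/\sqrt v$. We have $0\le\log y-\psi(y)\le1/y$ for $y>0$, and
\[
\Big|\log\frac vu\Big|\le\frac T{\sqrt u},\qquad0\le\frac{v-u}u-\log\frac vu\le\frac{T^2}u,\qquad\frac uv\le2+T^2.
\]
Since $u\le n$, it follows that
\begin{equation}\label{eq:M}
\sqrt u\,|M|\le3+2T,\qquad|uM-(N-u)|\le2+2T^2.
\end{equation}

{\bf Part I: the bound in (i).} By Lemma \ref{lem:count}(i), $\sqrt kL$ and $\sqrt mL_A$ have bounded moments of all orders. On $\cE$, Lemma \ref{lem:geo}(ii) gives $|\log V|\le C|\Lambda|$ and $V\asymp(G/k)^a$. Hence $\sqrt kR_A$ has bounded moments of all orders. For $A\ne\circ$, put
\[
\Theta:=\sup_{j\in\mathbb Z}\,(1+|j|)^{-1}\sup_{2^{j-1}m\le t\le2^jm}T_A(t).
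\]
By Lemma \ref{lem:count}(iii), $\E_z[\Theta^\nu]\le C\sum_j(1+|j|)^{-\nu}\le C$. Since $u=mV$, \eqref{eq:M} gives
\[
\sqrt m\,|M|\le C(1+\Theta)(1+|\Lambda|)(k/G)^{a/2}\quad\text{on }\cE.
\]
By $\P(0<G\le tk)\le2t$ and H\"older's inequality, $\sqrt m\,M\ind_\cE$ is bounded in $L^\nu$ for every $\nu<2/a$. As $a\le1-1/d$, we may take $\nu_0=2+1/d$, and the bounds then also hold for a slightly larger exponent.

{\bf Part II: the limit in (i).} Fix an interior point $z$ and let $k\to\infty$. By Part I, convergence in probability suffices. With probability tending to one, $\cE$ holds and $|G-k|\le k^{2/3}$. Apply Lemma \ref{lem:count}(i) on $[k-2k^{2/3},k+2k^{2/3}]$, and use $\cN(G-)<k\le\cN(G)$. As in \cite{Bahadur}, this gives $G-k=k-\cN(k)+O_\P(k^{1/3})$. Thus $\Lambda=-L+o_\P(k^{-1/2})$. By Lemma \ref{lem:geo}(iii), $\log V=\{a+o_\P(1)\}\Lambda$. Hence $\sqrt kR_A=o_\P(1)$.

For $A\ne\circ$, we have $|u-m|\le mk^{-1/4}$ with probability tending to one. Lemma \ref{lem:count}(i) then gives $N-u=\cN_A(m)-m+o_\P(\sqrt m)$. By \eqref{eq:M}, $uM=N-u+O_\P(1)$. Since $m\ge k\to\infty$, we get $\sqrt mR_A'=o_\P(1)$.

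{\bf Part III: proof of (ii).} For KSG and FP, $|\xi|$ and $|\iota_n|$ are at most $C\log n$, because $k/n\le q(r)\le1$. For KL, use $p(s)\le C(s/\ell)^d$ to get
\[
c\,\ell\,(G/n)^{1/d}\le\rho\le2\max_j|Z_j|,\qquad c\,\ell\,(k/n)^{1/d}\le r\le|z|+C.
\]
By Lemmas \ref{lem:geo}(i) and \ref{lem:count}(ii), in all cases $\|\xi\|_\nu\le\log^Cn$. Likewise $\|\xi\|_{\nu,z}+|\iota_n(z)|\le\log^Cn$ for $|z|\le\log^2n$.

Let $z\in\cT_n$. The event $\cF^c$ contributes at most $k^{-1}\log^Cn$ to $\|\xi-\iota_n(z)\|_{4,z}$. On $\cF$ we have $\xi-\iota_n(z)=-\sum_Ac_A(\log V_A+M_A)$. There $|\log V_A|\le|\Lambda|\log^Cn$ by Lemma \ref{lem:geo}(iv). Also $u\ge G\ge k/2$, so \eqref{eq:M} gives $|M_A|\le Ck^{-1/2}\{1+\sup_{1/4\le t\le n}T_A(t)\}$. This supremum extends over $O(\log n)$ dyadic intervals, and Lemma \ref{lem:count}(ii) and (iii) finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
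The variables $\ind_\cE\log V$, $\ind_\cE M$ and $\Lambda$ are bounded in $L^2$, and $\P(\cF^c)\le Ck^{-2\nu}$. At the cost of $Ck^{-\nu}$, we may therefore restrict all expectations to $\cF$. By Lemma \ref{lem:count}(ii) and (iv),
\begin{equation}\label{eq:small}
|\E[(G-k)\ind_\cF]|\le C,\qquad|\E[\Lambda\ind_\cF]|+\E[\Lambda^2]\le C/k.
\end{equation}
On $\cF$ we have $\rho\asymp r$ and $V\asymp1$.

{\bf Part I: the term $M$.} Let $A\ne\circ$ and $u=nq(\rho)$. By \eqref{eq:M} and Lemma \ref{lem:count}(iii),
\[
\E_z[M\ind_\cF]=\E_z\Big[\frac{N-u}u\ind_\cF\Big]+O(1/m).
\]
Condition on all the weights, and on the labels and positions of those $Z_j'$ that lie in the closed cube of radius $\rho$. The remaining $Z_j'$ are then independent, with law $\mu$ conditioned on the complement of that cube. Each is counted in $N$ with probability $\omega:=\{q(\rho)-p(\rho)\}/\{1-p(\rho)\}$.

The total weight in the closed cube differs from $k$ by at most $w^\dagger$, and so does its contribution to $N$. The conditional mean of $N$ is thus $k+(n-k)\omega+O(1+w^\dagger)$. On the other hand, $u=G+(n-G)\omega$. On $\cF$, the conditional mean of $(N-u)/u$ is therefore
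\[
(k-G)\phi(G)+O\Big(\frac{1+w^\dagger}m\Big),\qquad\phi(G):=\frac{1-q(\rho)}{\{1-p(\rho)\}\,nq(\rho)}.
\]
Since $\Phi'\asymp1$, we have $|\phi|\le C/m$ and $|\phi'|\le C/(km)$ on $[k/2,2k]$. Now use \eqref{eq:small}, $\E[(G-k)^2]\le Ck$ and $\E w^\dagger\le3$. They give $|\E_z[M\ind_\cF]|\le C/m\le Cr/(k\ell)$.

{\bf Part II: the term $\log V$.} Put $v_0:=\log(k/n)$, so that $\log V=\Phi(v_0+\Lambda)-\Phi(v_0)$ on $\cF$. Suppose first that the cube of mass $2k/n$ around $z$ lies in $\cZ$. Then Lemma \ref{lem:geo}(iii), Taylor's formula and \eqref{eq:small} give
\[
|\E_z[(\log V-a\Lambda)\ind_\cF]|\le Cr/(k\ell).
\]
This covers (U). Under (B), $\bar r_n\asymp(k/n)^{1/d}$, and the remaining points $z$ form a set of measure at most $C\bar r_n$. Put $v_l(z):=\log p_z(\delta_l(z))$. For these points, Lemma \ref{lem:geo}(iii) and \eqref{eq:small} give
\begin{equation}\label{eq:kink}
|\E_z[(\log V-a\Lambda)\ind_\cF]|\le\frac Ck+C\sum_{l=1}^{2d}\E\big[|\Lambda|\ind\{|v_l(z)-v_0|\le|\Lambda|\le\log2\}\big].
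\end{equation}
Move $z$ away from the $l$-th face along a perpendicular line. The cubes of radius $\delta=\delta_l(z)$ around $z$ are nested, and while $\delta\le\ell$ their mass grows at rate at least $c\delta^{d-1}$. The condition $|v_l(z)-v_0|\le t\le\log2$ forces $\delta\asymp\bar r_n$ and confines this mass to an interval of length at most $Ctk/n$. By Fubini's theorem, $\mu\{z:|v_l(z)-v_0|\le t\}\le Ct\bar r_n$. The law of $\Lambda$ does not depend on $z$. The integral of \eqref{eq:kink} over the remaining points is therefore at most $C\bar r_n/k+C\bar r_n\E[\Lambda^2]\le C\bar r_n/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:catch}]
{\bf Part I.} Let $\mu_A$ be the law of $Z_A$. By Fubini's theorem, $\int K_{A,n}\,\d\mu_A=\mu(\cB_n)\le1$. Fix $x$ in the interior of the support of $\mu_A$, and put $\varepsilon_n:=(k/n)^{1/d}$. In the integral defining $K_{A,n}(x)$, substitute $z=(x+\varepsilon_nu,y)$, where $y$ collects the coordinates outside $A$, if there are any. For fixed $u$ and interior $(x,y)$, eventually $z\in\cB_n$. By continuity,
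\[
r(z)/\varepsilon_n\to s_y:=f(x,y)^{-1/d}/2,\qquad q_{A,z}(r(z))/\varepsilon_n^{d_A}\to f_A(x)(2s_y)^{d_A}.
\]
Fatou's lemma gives
\[
\liminf_nK_{A,n}(x)\ge\iint\frac{f(x,y)\ind(|u|<s_y)}{f_A(x)(2s_y)^{d_A}}\,\d u\,\d y=1.
\]
Together with the bound on the integral, this shows that $K_{A,n}\to1$ in $L^1(\mu_A)$.

Let ${\sf M}$ be the centered maximal operator of $\mu_A$ over cubes. By the Besicovitch covering theorem and interpolation, ${\sf M}$ is bounded on $L^{3/2}(\mu_A)$, with a norm bound that depends only on the dimension \citep[Chapter I]{Guzman}. For $\phi\ge0$, Fubini's theorem gives
\[
\int K_{A,n}\phi\,\d\mu_A\le\int{\sf M}\phi\,\d\mu_A\le C\|\phi\|_{L^{3/2}(\mu_A)}.
\]
By duality, $K_{A,n}$ is bounded in $L^3(\mu_A)$. It therefore converges to $1$ in $L^2(\mu_A)$.

{\bf Part II.} Define
\[
h(z,z'):=\ind(z\in\cB_n)\Big[\frac{\ind\{|z_A'-z_A|\le r(z)\}}{q_{A,z}(r(z))}-1\Big].
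\]
Then $\E h(z,Z)=0$, $\E[h^2(Z_1,Z_2)]\le n/k$ and $|h(z,z)|\le n/k$. Also, $h_2(z'):=\E h(Z,z')=K_{A,n}(z_A')-\mu(\cB_n)$ tends to zero in $L^2(\mu)$. Put $W_i=1$ for the original sample. Up to an error of at most one,
\[
\sum_i\ind(\zeta_i\in\cB_n)L_{A,i}=\frac1n\sum_{i\ne j}W_iW_jh(Z_i,Z_j)+\frac1n\sum_iW_i(W_i-1)h(Z_i,Z_i).
\]
The kernel $h(z,z')-h_2(z')$ is degenerate. Given the weights, the first term on the right thus has second moment at most
\[
\Big(\sum_jW_j^2\Big)\E[h_2^2(Z)]+\frac2{n^2}\Big(\sum_jW_j^2\Big)^2\,\frac nk.
\]
The expectation of this bound is $o(n)+O(n/k)$. By Lemma \ref{lem:mult}(i), the second term has variance $O(n/k^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

\begin{proof}
Let $B_1,B_2,\ldots$ be finitely many disjoint Borel sets. Put $\Pi_j(z):=z$ for $z\in B_j$, and $\Pi_j(z):=\partial$, an extra point, otherwise. Let $F_j$ be a square integrable function of $(\Pi_j(\zeta_i))_{i\le n}$. We claim that
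\begin{equation}\label{eq:cells}
\Var\Big(\sum_jF_j\Big)\le4\sum_j\Var(F_j).
\end{equation}

Suppose first that the $\zeta_i$ are i.i.d.\ with an arbitrary law, which gives mass $\beta_j$ to $B_j$. If $\phi$ vanishes outside $B_j$, then $\{\E\phi(\zeta_1)\}^2\le\beta_j\E[\phi^2(\zeta_1)]$. For $\beta_j\le1/2$ this implies $\{\E\phi(\zeta_1)\}^2\le2\beta_j\Var\phi(\zeta_1)$. The covariance of two functions with disjoint supports is minus the product of their means. So, for $j\ne l$ and $\beta_j,\beta_l\le1/2$, the maximal correlation of $\Pi_j(\zeta_1)$ and $\Pi_l(\zeta_1)$ is at most $2\sqrt{\beta_j\beta_l}$.

For independent pairs, the maximal correlation between the vector of first components and the vector of second components is the largest of the pairwise maximal correlations \citep{Wit}. Hence $|\Cov(F_j,F_l)|\le2\{\beta_j\beta_l\Var(F_j)\Var(F_l)\}^{1/2}$. Since $\sum_j\beta_j\le1$, the Cauchy--Schwarz inequality gives \eqref{eq:cells} with constant $3$ for the indices with $\beta_j\le1/2$. At most one index remains, and $(\sqrt{3x}+\sqrt y)^2\le4(x+y)$ gives \eqref{eq:cells}.

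The bootstrap sample is i.i.d.\ given the data, so \eqref{eq:cells} holds for $\Var_W$. Moreover, $\E_WF_j$ is a function of $(\Pi_j(Z_i))_{i\le n}$, so \eqref{eq:cells} holds for the variables $\E_WF_j$. The law of total variance then gives \eqref{eq:cells} in the bootstrap space.

Now partition $\bR^{d_A}$ into half-open cubes of side $s$, and color them by their integer coordinates modulo $3$. Let $F_j$ be the sum of the $Q_i$ for which $\zeta_{i,A}$ lies in cube $j$. It depends only on the points whose $A$-coordinates lie in the concentric cube of side $3s$. Within one color these larger cubes are disjoint. Applying \eqref{eq:cells} to each color gives $\Var(\sum_iQ_i)\le4\cdot3^d\sum_j\E[F_j^2]$. Finally, the Cauchy--Schwarz inequality gives $\sum_jF_j^2\le\sum_iQ_i^2\{1+\bar N_{A,i}(s)\}$.
\end{proof}

\subsection{An auxiliary lemma}

\begin{lemma}[Multinomial weights]\label{lem:mult}
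Let $n$ be large.
\begin{enumerate}
\item For any functions $\varphi$ and $\chi$, $\Var\{\sum_j\varphi(W_j)\chi(Z_j)\}\le2n\,\E[\varphi^2(W_1)]\,\E[\chi^2(Z)]$. This also holds when all $W_j=1$.
\item $\E[W_1^2\ind(W_1>k)]\le C/(k-1)!$ and $\Var(H_n)\le Cn/(k-1)!$. If $k\le\log n$, then $\Var(H_n)\ge cn/(k-1)!$.
\item If $(k-1)!=O(\log^2n)$, then $\E[(H_n-\E H_n)^4]=O(\{\Var(H_n)\}^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $W_1$ is a sum of $n$ independent indicators, one for each draw. Let $\varphi(W_1)-\E\varphi(W_1)=\sum_{l\ge1}\varphi_l(W_1)$ be the Hoeffding decomposition in these indicators. Each $\varphi_l(W_1)$ is a multiple of the $l$-th elementary symmetric polynomial in the centered indicators. Within one draw, the indicators belonging to $W_1$ and $W_2$ have correlation $1/(1-n)$. Therefore
\begin{equation}\label{eq:kraw}
\Var\Big\{\sum_j\varphi(W_j)\Big\}=n\sum_{l\ge1}\big\{1+(n-1)(1-n)^{-l}\big\}\Var\varphi_l(W_1).
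\end{equation}
The factor in braces is zero for $l=1$ and lies in $[1/2,2]$ for $l\ge2$.

(i) By conditioning on the weights, the variance equals
\[
n\E[\varphi^2(W_1)]\Var\chi(Z)+\{\E\chi(Z)\}^2\Var\Big\{\sum_j\varphi(W_j)\Big\}.
\]
Now use \eqref{eq:kraw}. If all $W_j=1$, the second term is zero.

(ii) Take $\varphi(w)=w\ind(w>k)$. The upper bounds follow from $\P(W_1=w)\le1/w!$ and \eqref{eq:kraw}. Again by \eqref{eq:kraw},
\[
\Var(H_n)\ge\frac n2\min_{u,v\in\bR}\E[\{\varphi(W_1)-u-vW_1\}^2].
\]
The second difference of $\varphi(w)-u-vw$ over $w=k-1,k,k+1$ equals $k+1$. So this function is at least $(k+1)/4$ in absolute value at one of the three points. For $k\le\log n$, each of these points has probability at least $c/(k+1)!$, which gives the lower bound.

(iii) Multinomial coordinates are negatively associated \citep{JP}, and so are the nondecreasing functions $\varphi(W_j)$ of them. A convex function of a sum of negatively associated variables has expectation no larger than for independent variables with the same marginals \citep[Theorem 1]{Shao}. Hence
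\[
\E[(H_n-\E H_n)^4]\le3\{n\E[\varphi^2(W_1)]\}^2+Cn.
\]
By (ii), $n\E[\varphi^2(W_1)]\le C\Var(H_n)$, and $\Var(H_n)$ is at least of order $n/\log^2n$. The claim follows.
\end{proof}

\end{document}
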